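\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fob}{\bar{\mathfrak o}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fas}{\mathfrak a_s}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
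\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Off-Branch Families and Antichain Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fo$ be the least size of a maximal almost disjoint family of off-branch subsets of ${}^{<\omega}\omega$, and let $\fob$ be the corresponding number for antichains. Leathrum proved $\fa\le\fo\le\fob$ and asked whether $\fo<\fob$ is consistent. The answer is yes: for all regular $\kappa,\lambda$ with $\omega_2\le\kappa<\lambda=\lambda^{<\lambda}$, there is a ccc extension in which
\[
\fa=\fo=\kappa<\mathfrak d=\fas=\fob=2^\omega=\lambda .
\]
No large cardinals are used, and the restriction $\kappa\ge\omega_2$ is necessary.
\end{abstract}

\maketitle

Leathrum \cite{Le} introduced the off-branch number $\fo$ and its antichain version $\fob$. He proved $\fa\le\fo$ and $\fas\le\fob$ in $ZFC$, and showed that each of $\fa<\fo$, $\mathfrak d<\fo$ and $\fo<2^\omega$ is consistent. He left two questions: whether $\fo<\mathfrak d$ is consistent, and whether $\fo<\fob$ is. Brendle \cite{Br} answered the first, and also proved $\nonM\le\fo$. The closest work on the second is by Guzm\'an, Hru\v s\'ak and T\'ellez \cite{GHT}, who showed that $2^\omega\le\omega_2$ implies $\fo=\fob$. This rules out the usual countable support iterations, and the question appears to have remained open.

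Theorem \ref{main} below answers the second question, strengthening both $Con(\fo<2^\omega)$ and $Con(\fo<\mathfrak d)$. It shows that $\fa\le\fo$ cannot be improved to $\fas\le\fo$, and it determines which pairs of regular cardinals can be the values of $\fo$ and $\fob$.

The model comes from a finite support iteration which adds a generic off-branch family, in the spirit of Hechler's generic almost disjoint family \cite{He}. The iteration is repeatedly enlarged, as in the matrix iterations of \cite{BS, BF}. An unwanted family is destroyed by inserting a kind of limit of its members in the middle of the iteration. That idea comes from Shelah's proofs of $Con(\mathfrak d<\fa)$ \cite{Sh}, but his ultrapowers and templates would destroy the off-branch family too. The new ingredient is an insertion which destroys families of partial functions and spares the off-branch family (Sections 4--6).

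\section{Basic Invariants}

See \cite{Bl} for the invariants $\mathfrak p$, $\mathfrak b$, $\fa$, $\mathfrak d$, $\mathfrak s$, $\nonM$, and for the inequalities $\mathfrak p\le\mathfrak b\le\fa$ and $\mathfrak b\le\nonM$.

\begin{definition}
An infinite set of nodes of a tree is \emph{off-branch} if it meets every branch in a finite set. The cardinals $\fo$, $\fob$ and $\fas$ are the least sizes of families which are maximal among almost disjoint families of, respectively, off-branch subsets of ${}^{<\omega}\omega$, infinite antichains of ${}^{<\omega}\omega$, and infinite partial functions from $\omega$ to $\omega$.
\end{definition}

\begin{fact}[{\cite[Sections 3 and 4]{Le}}]\label{facts}
$\fa\le\fo\le\fob$ and $\fas\le\fob$. The value of $\fo$ is unchanged if ${}^{<\omega}\omega$ is replaced by ${}^{<\omega}2$.
\end{fact}

Write $T={}^{<\omega}2$, and $B_x=\{x\res n:n<\omega\}$ for $x\in{}^\omega2$.

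\begin{note}\label{narrow}
Identify $\omega$ with $\{(n,j):j\le n\}$, so that it is divided into finite \emph{columns}. Call $Y\subseteq\omega$ \emph{wide} if its intersections with the columns have unbounded size, and \emph{narrow} otherwise. The narrow sets form an ideal containing the finite sets. Hence every filter of wide sets extends to an ultrafilter of wide sets.

Every infinite subset of $\{(n,j):j\le n\}$ contains an infinite partial function. So the infinite traces on this set of a witness for $\fas$ form a maximal almost disjoint family on $\omega$, consisting of at most $\fas$ narrow sets.
\end{note}

\section{Results in $ZFC$ --- $\fob=\max\{\fo,\fas\}$}

The first result shows what a model of $\fo<\fob$ has to accomplish. It uses refinement of a maximal family, as does \cite[Lemma 3.3]{Le}, and may be known to experts.

\begin{theorem}\label{max}
$\fob=\max\{\fo,\fas\}$.
\end{theorem}

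\begin{proof}
Call $A\subseteq{}^{<\omega}\omega$ \emph{good} if there is an almost disjoint family of at most $\fas$ infinite antichains contained in $A$ such that every infinite subset of $A$ has infinite intersection with one of them. It suffices to show that off-branch sets are good. Refining each member of a maximal off-branch family then gives $\fob\le\fo\cdot\fas$, and Fact \ref{facts} gives the reverse inequality.

Put $A_\sigma=\{\rho\in A:\rho\supsetneq\sigma\}$, and suppose that $A_\sigma$ is good for each minimal $\sigma\in A$. The corresponding pieces $\{\sigma\}\cup A_\sigma$ partition $A$. Inject $A$ into $\omega\times\omega$, sending the pieces into distinct columns, and take the infinite preimages of the members of a witness for $\fas$. These meet each piece at most once, so they are antichains. Together with the families for the sets $A_\sigma$, they show that $A$ is good.

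Thus if $A$ is not good, then neither is $A_\sigma$ for some $\sigma\in A$. Repeating this produces an infinite chain in $A$.
\end{proof}

The next consequence is essentially due to \cite{GHT}.

\begin{corollary}\label{omega1}
If $\fo=\omega_1$, then $\fob=\omega_1$.
\end{corollary}

\begin{proof}
The following is proved in \cite{GHT}. Suppose that $\fa=\omega_1$, and that an ideal $\mathcal J$ on a countable set has $\omega_1$ members such that each infinite set in $\mathcal J$ has infinite intersection with one of them. Then $\mathcal J$ contains an almost disjoint family of size at most $\omega_1$ with the same property.

If $\fo=\omega_1$, then $\fa=\nonM=\omega_1$ by Fact \ref{facts} and Brendle's inequality. A nonmeager subset of ${}^\omega\omega$ verifies the hypothesis for the ideal generated by graphs of functions. Splitting each member of the resulting family into finitely many partial functions gives $\fas=\omega_1$. Now apply Theorem \ref{max}.
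\end{proof}

\section{Iterations with Promises --- $\fo\le\kappa$}

Fix regular cardinals $\omega_2\le\kappa<\lambda=\lambda^{<\lambda}$. Using ordinal products, put
\[
\Lambda=\lambda\cdot\kappa,\qquad C=\{\lambda\cdot\alpha:\alpha<\kappa\}.
\]

\begin{definition}
A \emph{stem} is a finite sequence of hereditarily finite sets, and a \emph{promise} is a set of stems. A \emph{promise family} is a set $\cH$ of promises which is closed under binary intersections and has a nonempty member. Its forcing notion is
\[
\QQ(\cH)=\{(s,H):s\in H\in\cH\},
\]
where $(t,K)\le(s,H)$ if $t\supseteq s$ and $K\subseteq H$. The \emph{generic sequence} is the union of the stems in the generic filter.

A set $D$ of stems is \emph{$\cH$-dense} if for every $(s,H)\in\QQ(\cH)$ some $t\in D\cap H$ extends $s$. To \emph{adjoin} new promises to $\cH$ is to form all intersections of a member of $\cH$ with finitely many of them.
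\end{definition}

Finitely many conditions with the same stem have a common extension with that stem, so $\QQ(\cH)$ is $\sigma$-centered. There are only countably many stems, so promises may be treated as reals.

\begin{definition}
Let $g$ be a finite or infinite sequence of finite subsets of $T$. Recursively, call a term of $g$ \emph{kept} if none of its nodes is comparable with a node of an earlier kept term. Let $O(g)$ be the union of the kept terms. A branch meets at most one kept term, so $O(g)$ is finite or off-branch.

For $I\subseteq T$ and $r<\omega$, let $\Av(I,r)$ be the set of stems $s$ whose terms are finite subsets of $T$ and satisfy $s(n)\cap I=\emptyset$ for $r\le n<|s|$.

A promise $H\subseteq\Av(\emptyset,0)$ is \emph{admissible} for an ideal $\cI$ on $T$ if for all $s\in H$ and $n<\omega$ there is $I\in\cI$ such that
\[
s^\frown\seq a\in H\quad\text{whenever }a\subseteq T\setminus I\text{ and }|a|\le n.
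\]
\end{definition}

The promise $\Av(I,r)$ is admissible when $I\in\cI$. Finite intersections of admissible promises are admissible. Admissibility persists when the ideal or the universe is enlarged.

\begin{definition}
A \emph{system} $\bP$ consists of a set $L$ with $C\subseteq L\subseteq\Lambda$ and a finite support iteration $\seq{\PP_i:i\le\Lambda}$. Write $G_i$ for the generic filter on $\PP_i$, and $V_i=V[G_i]$. The iterand is trivial at $i\notin L$, and is $\QQ(\cH_i)$ for a promise family $\cH_i\in V_i$ at $i\in L$. For $\gamma\in C$ it is required that
\begin{enumerate}
\item $\cH_\gamma$ contains $\Av(I,r)$ whenever $r<\omega$ and $I$ is empty, a branch in $V_\gamma$, or $O_\beta$ with $\beta\in C\cap\gamma$;
\item every member of $\cH_\gamma$ is admissible for $\cI_\gamma$.
\end{enumerate}
Here $O_\gamma=O(g_\gamma)$, where $g_\gamma$ is the generic sequence at $\gamma$. For $i\le\Lambda$, $\cI_i$ is the ideal of $V_i$ generated by the branches of $T$ and the sets $O_\beta$ for $\beta\in C\cap i$. It contains all finite subsets of $T$.
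\end{definition}

Objects in the extensions are understood to be given by names. A condition is a finite function $p$ with values $p(i)=(s,\dot H)$, where $s$ is an actual stem and $p\res i\Vdash s\in\dot H\in\dot\cH_i$. Finitely many conditions whose stems agree on common coordinates have a common extension with the same stems. The same holds for the coordinates $\ge i$ in a quotient $\PP_j/G_i$. All these forcings are ccc. If $\cf(j)>\omega$, every real of $V_j$ is in some earlier $V_i$.

\begin{lemma}\label{basic}
In every system the following hold.
\begin{enumerate}
\item The sets $O_\gamma$, $\gamma\in C$, have pairwise finite intersections.
\item If $\beta\in C$ and $x\in{}^\omega2\cap V_\beta$, then $O_{\beta+\lambda\cdot n}\cap B_x=\emptyset$ for some $n<\omega$.
\item In $V_\gamma$, where $\gamma\in C$, let $(s,H)\in\QQ(\cH_\gamma)$ and $n<\omega$. Let $F\subseteq{}^\omega2$ be finite, with $O(s)\cap B_x=\emptyset$ for $x\in F$. Then there are $I\in\cI_\gamma$ and $h<\omega$ as follows. If $a\subseteq T\setminus I$ has at most $n$ nodes, each extending $x\res h$ for some $x\in F$, then $(s^\frown\seq a,H)$ is a condition forcing $a\subseteq O_\gamma$.
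\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\beta<\gamma$, any $(s,H)$ at $\gamma$ extends to $(s,H\cap\Av(O_\beta,|s|))$.

(2) Any condition omits some coordinate $\beta+\lambda\cdot n$, and can be extended by putting $(\emptyset,\Av(B_x,0))$ there.

(3) Take $I$ from admissibility, and $h$ greater than the lengths of the nodes in $O(s)$. An extension of $x\res h$, for $x\in F$, is incomparable with all these nodes. So $a$ is kept.
\end{proof}

\begin{theorem}\label{small}
Every system forces $\fo\le\kappa$.
\end{theorem}

\begin{proof}
The infinite sets $O_\gamma$ form an almost disjoint family of off-branch subsets of $T$. Suppose that $Y\in V_\Lambda$ is off-branch and almost disjoint from all of them. Take $\beta\in C$ with $Y\in V_\beta$. By K\"onig's Lemma there is $x\in V_\beta$ such that every $x\res h$ has infinitely many extensions in $Y$. Take $\gamma\ge\beta$ in $C$ with $O_\gamma\cap B_x=\emptyset$.

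The set $Y$ is almost disjoint from every member of $\cI_\gamma$. By Lemma \ref{basic}(3), below a condition forcing $O_\gamma\cap B_x=\emptyset$ it is dense to put arbitrarily long nodes of $Y$ into $O_\gamma$. So $O_\gamma\cap Y$ is infinite, a contradiction.
\end{proof}

It remains to find a system which forces $\fas=\lambda$. This will be done by successive enlargements.

\begin{definition}
For promise families $\cH\subseteq\cH'$ with $\cH$ in an inner model $M$, write $\cH\preceq_M\cH'$ if every $\cH$-dense set in $M$ is $\cH'$-dense. A system $\bP'$ \emph{extends} $\bP$ if $L\subseteq L'$, each $\PP_i$ is a complete suborder of $\PP_i'$, and $\PP'_i$ forces $\cH_i\preceq_{V_i}\cH'_i$ for $i\in L$.
\end{definition}

Suppose $\cH\preceq_M\cH'$. Two conditions $(s,H)$ and $(t,K)$ are compatible exactly when some stem in $H\cap K$ extends both $s$ and $t$. So the inclusion of $\QQ(\cH)$ in $\QQ(\cH')$ preserves incompatibility. It also preserves maximal antichains from $M$, since the stems of conditions below members of such an antichain form an $\cH$-dense set. The two forcings therefore have the same generic sequence.

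These two preservation properties are the standard hypotheses under which complete embeddability passes through a successor step. It also passes through limit steps of finite support iterations \cite{BS, BF}. So in a recursive construction of an extension, only the relations $\preceq_{V_i}$ and the requirements on $C$ need checking. Extension is transitive.

\begin{lemma}\label{compact}
In $V_\gamma$, where $\gamma\in C$, let $D$ be $\cH_\gamma$-dense, let $(s,H)\in\QQ(\cH_\gamma)$, and let $r<\omega$. There is a finite set $E\subseteq D\cap H$ of extensions of $s$ such that for any $x_0,\dots,x_{r-1}\in{}^\omega2$, in any outer model, $E$ meets $\bigcap_{l<r}\Av(B_{x_l},|s|)$.

Consequently, adjoining the promises $\Av(B_x,n)$ for the reals $x$ of an outer model gives a family $\cH'$ with $\cH_\gamma\preceq_{V_\gamma}\cH'$.
\end{lemma}

\begin{proof}
For $t\in D\cap H$ extending $s$, the set of $\vec x$ with $t\in\bigcap_l\Av(B_{x_l},|s|)$ is clopen. These sets cover $({}^\omega2)^r$ in $V_\gamma$, because $(s,H\cap\bigcap_l\Av(B_{x_l},|s|))$ is always a condition. A finite subcover remains a cover in every outer model.

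For the last assertion, note that if $s\in\Av(B_x,n)$ and $s\subseteq t\in\Av(B_x,|s|)$, then $t\in\Av(B_x,n)$.
\end{proof}

Call the promises $\Av(B_x,n)$ \emph{branch promises}.

\begin{lemma}\label{extend}
\leavevmode
\begin{enumerate}
\item Let $\bP$ be a system, $z\in\Lambda\setminus L$, and $\mathcal F\in V_z$ a filter of infinite subsets of $\omega$. There is an extension $\bP'$ with $L'=L\cup\{z\}$ and an infinite $W\in V'_{z+1}$ almost contained in every member of $\mathcal F$. If all members of $\mathcal F$ are wide, so is $W$.
\item Every increasing sequence $\seq{\bP^\zeta:\zeta<\theta}$ of systems, with $\theta$ a limit ordinal, has a common extension $\bP$ with $L=\bigcup_\zeta L^\zeta$, called its \emph{limit}. If $\cf(\theta)>\omega$, then for each $i\le\Lambda$ every sequence in $V_i$ of fewer than $\cf(\theta)$ reals belongs to some $V_i^\zeta$.
\end{enumerate}
\end{lemma}

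\begin{proof}
(1) At $z$, use the finite intersections of the promises
\[
\{s\in{}^{<\omega}\omega:s\text{ is increasing and }\ran(s)\setminus m\subseteq U\}\qquad(U\in\mathcal F,\ m<\omega).
\]
By density, the range $W$ of the generic sequence is as required. Keep the old families at $i\in L\setminus C$, and adjoin the new branch promises at $\gamma\in C$. Lemma \ref{compact} shows that this is an extension.

(2) Recursively, let $\cH_i$ be the union of the families $\cH_i^\zeta$ for which $i\in L^\zeta$. If $i\in C$, adjoin the branch promises of $V_i$. Let $D\in V_i^\zeta$ be $\cH_i^\zeta$-dense. Any member of $\cH_i$ is the intersection of a member of some $\cH_i^{\zeta'}$, $\zeta'\ge\zeta$, with finitely many branch promises (none if $i\notin C$). Since $D$ is $\cH_i^{\zeta'}$-dense, Lemma \ref{compact} in $V_i^{\zeta'}$ shows that $D$ is $\cH_i$-dense.

Suppose $\cf(\theta)>\omega$. By ccc it suffices to show, by induction on $i$, that $\bigcup_\zeta\PP_i^\zeta$ is dense in $\PP_i$. Limit steps follow from finite support. If this holds at $i$, then every real of $V_i$ is in some $V_i^\zeta$, so $\cH_i=\bigcup_\zeta\cH_i^\zeta$. Given $p\in\PP_{i+1}$, extend $p\res i$ to a condition in some $\PP_i^\zeta$ which forces the promise of $p(i)$ to equal a given $\PP_i^\zeta$-name for a member of $\cH_i^\zeta$. This proves density at $i+1$.
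\end{proof}

\section{Towers}

The difference between the off-branch family and a family of narrow sets is that an ultrafilter of wide sets avoids the second, while its images can be made to meet the ideal $\cI_\Lambda$.

\begin{lemma}\label{filter}
Let $\bP$ be a system, $\beta\in C$, and $\beta^*=\beta+\lambda\cdot\omega$. In $V_\beta$, let $\cU$ be an ultrafilter of wide sets. In $V_{\beta^*}$ there is a filter $\mathcal F\supseteq\cU$ of wide sets such that for every $f:\omega\to T$ in $V_\beta$, some $I\in\cI_{\beta^*}$ satisfies $f^{-1}(I)\in\mathcal F$.
\end{lemma}

\begin{proof}
Put $\gamma_n=\beta+\lambda\cdot n$. Construct names for an increasing sequence of ultrafilters $\cU_n$ of wide sets in the models $V_{\gamma_n}$, starting with $\cU_0=\cU$. Call $f\in V_\beta$ \emph{unfinished at $n$} if $f^{-1}(I)\notin\cU_n$ for all $I\in\cI_{\gamma_n}$. Preimages of finite sets under such an $f$ are not in $\cU$. So there is a unique $x_f\in{}^\omega2\cap V_\beta$ with $\{y:x_f\res h\subseteq f(y)\}\in\cU$ for all $h$.

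Consider the sets $f^{-1}(O_{\gamma_n})$, where $f$ is unfinished at $n$ and $O_{\gamma_n}\cap B_{x_f}=\emptyset$. Together with $\cU_n$, they generate a filter of wide sets. To see this, work in $V_{\gamma_n}$. Let $f_e$, $e<c$, be unfinished, and let $(s,H)$ force that $O_{\gamma_n}$ misses their branches. Let $U\in\cU_n$ and $k<\omega$. Take $I$ and $h$ from Lemma \ref{basic}(3), for sets of at most $kc$ nodes. The set
\[
\{y\in U:\text{for all }e<c,\ f_e(y)\notin I\text{ and }x_{f_e}\res h\subseteq f_e(y)\}
\]
is in $\cU_n$, so it has a $k$-element subset $w$ inside one column. Appending the term $\bigcup_ef_e[w]$ to $s$ forces $w\subseteq U\cap\bigcap_ef_e^{-1}(O_{\gamma_n})$. By density, this intersection is wide.

Let $\cU_{n+1}$ extend the filter just described, and let $\mathcal F$ be generated by $\bigcup_n\cU_n$. By Lemma \ref{basic}(2), no $f$ is unfinished at every $n$.
\end{proof}

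\begin{definition}
Let $\delta<\Lambda$. A \emph{deciding tower at $\delta$} is a $\subseteq^*$-decreasing sequence $\seq{W_\xi:\xi<\omega_1}\in V_\delta$ of infinite subsets of $\omega$ with the following property. For every $f:\omega\to T$ in $V_\delta$ there is $\xi$ such that either $f$ is constant on a cofinite subset of $W_\xi$, or $f\res W_\xi$ is finite-to-one with range in $\cI_\delta$.
\end{definition}

Either alternative persists when $\xi$ is increased. Taking $f$ with two values shows that every subset of $\omega$ in $V_\delta$ almost contains, or is almost disjoint from, some $W_\xi$.

\begin{lemma}\label{tower}
Let $\bP^0$ be a system with $|L^0|<\lambda$, and let $\cA\in V^0_\Lambda$ be an almost disjoint family of infinite narrow sets. There are an extension $\bP$ with $|L\setminus L^0|\le\omega_1$, an ordinal $\delta<\Lambda$, a deciding tower $\seq{W_\xi:\xi<\omega_1}$ at $\delta$, and a sequence $\seq{X_\xi:\xi<\omega_1}\in V_\delta$ of infinite sets $X_\xi\subseteq W_\xi$, such that
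\begin{enumerate}
\item each $A\in\cA$ has infinite intersection with at most one $X_\xi$;
\item for each $h<\omega$, uncountably many $\xi$ satisfy $\min X_\xi>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build increasing sequences of systems $\bP^\xi$ and ordinals $\beta_\xi\in C$, for $\xi\le\omega_1$. Start with $\beta_0=0$, and take limits and suprema at limit steps. The suprema stay in $C$ because $\kappa>\omega_1$ is regular.

At step $\xi<\omega_1$, the sequence of wide sets $\seq{W_\eta:\eta<\xi}$ is in $V^\xi_{\beta_\xi}$. In that model choose an ultrafilter of wide sets containing them. Apply Lemma \ref{filter}, and then Lemma \ref{extend}(1) at an unused coordinate above $\beta_\xi^*$. This gives $\bP^{\xi+1}$ and a wide set $W_\xi$. Every $f:\omega\to T$ in $V^\xi_{\beta_\xi}$ satisfies one of the two alternatives on $W_\xi$, according to whether or not a fiber of $f$ is in the ultrafilter. Also, $W_\xi$ is almost disjoint from every narrow set in $V^\xi_{\beta_\xi}$.

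If some member of $\cA$ has infinite intersection with $W_\xi$, choose one, call it $A_\xi$, and put $X_\xi=A_\xi\cap W_\xi$. Otherwise put $A_\xi=\emptyset$ and $X_\xi=W_\xi$. By ccc, choose $\beta_{\xi+1}>\beta_\xi$ so that $W_\xi$, $A_\xi$ and $X_\xi$ have $\PP^{\xi+1}_{\beta_{\xi+1}}$-names.

Let $\bP=\bP^{\omega_1}$ and $\delta=\beta_{\omega_1}$. By Lemma \ref{extend}(2), every real of $V_\delta$ is in some $V^\xi_{\beta_\xi}$, so the tower is deciding. Since $W_{\xi+1}\cap A_\xi$ is finite, the nonempty sets $A_\xi$ are distinct. This gives (1). For (2), divide $\omega_1$ into countably many uncountable pieces, and delete the numbers $\le h$ from $X_\xi$ when $\xi$ is in piece $h$.
\end{proof}

\section{Tests}

In this section and the next, fix a system $\bP$, a deciding tower $\seq{W_\xi:\xi<\omega_1}$ at $\delta$, and a sequence $\seq{X_\xi:\xi<\omega_1}\in V_\delta$ of infinite sets $X_\xi\subseteq W_\xi$. All models $V_i$ considered have $i\ge\delta$.

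The aim is to add a set whose finite pieces lie in many of the sets $X_\xi$. Tests say which $\xi$ may be used. Tests of length $0$ suffice to destroy an almost disjoint family. The longer ones are needed to keep promises admissible.

\begin{definition}
A set $J\subseteq T$ is \emph{basic} in $V_i$ if
\[
J=\Bigl(\bigcup_{\gamma\in\Gamma}O_\gamma\setminus a\Bigr)\cup a'
\]
for some finite $\Gamma\subseteq C\cap i$ and finite $a,a'\subseteq T$. The least such $\Gamma$ is $\Gamma(J)=\{\gamma:O_\gamma\cap J\text{ is infinite}\}$. A triple $(\Gamma(J),a,a')$ as above is a \emph{description} of $J$.

An \emph{array} $\tau$ of length $k<\omega$ in $V_i$ consists of a domain $S\subseteq\omega_1$ and basic \emph{entries} $\seq{J^l_\xi:\xi\in S,\ l<k}$, such that each $\gamma$ belongs to $\bigcup_l\Gamma(J_\xi^l)$ for only countably many $\xi$. An index $\xi\in S$ \emph{accepts} $\vec\sigma\in T^k$ if $\sigma_l\notin J_\xi^l$ for all $l<k$. A \emph{block} is a finite $b\subseteq S$ such that every $\vec\sigma$ is accepted by some $\xi\in b$. The array is a \emph{test} if every $\vec\sigma$ is accepted by uncountably many $\xi\in S$.

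Write $\tau\res S'$ for the restriction to $S\cap S'$, and for finite $w\subseteq\omega$ put
\[
\tau[w]=\tau\res\{\xi:w\subseteq X_\xi\}.
\]
A set $Y\subseteq\omega$ \emph{passes} $\tau$ if $\tau[w]$ is a test for every finite $w\subseteq Y$. It passes a set of arrays if it passes each of them.
\end{definition}

A test of length $0$ is just an uncountable subset of $\omega_1$. All these notions are absolute between the ccc extensions considered. An array with a restriction that is a test is itself a test. Hence, for finite $w$,
\begin{equation}\label{shift}
Y\text{ passes }\tau[w]\iff w\cup Y\text{ passes }\tau .
\end{equation}

\begin{lemma}\label{blocks}
An array is a test if and only if it has a block above every $\eta<\omega_1$. Equivalently, it has uncountably many pairwise disjoint blocks.
\end{lemma}

\begin{proof}
Only one implication needs proof. Suppose that a test has no block above $\eta$. For $\xi\in S$ above $\eta$, let $N_\xi$ be the set of tuples not accepted by $\xi$. These sets have the finite intersection property, so they lie in an ultrafilter on $T^k$. Let $\mathcal V_l$ be its $l$-th projection. If $\mathcal V_l$ is principal, let $\sigma_l$ generate it. Otherwise let $\sigma_l$ be arbitrary, and note that $\mathcal V_l$ contains $O_\gamma$ for at most one $\gamma$.

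Choose $\xi>\eta$ which accepts $\vec\sigma$ and for which the sets $\Gamma(J_\xi^l)$ omit these finitely many $\gamma$. Then $J_\xi^l\notin\mathcal V_l$ for all $l$. So $N_\xi$ is not in the ultrafilter, a contradiction.
\end{proof}

\begin{note}\label{sample}
Work in $V_i$. Suppose that a condition $p$ of a quotient $\PP_j/G_i$, or of $\QQ(\cH_i)$, forces that $\dot\tau^e$ is a test of length $k_e$, for $e<c<\omega$. Then there are $q_\nu\le p$ and finite sets $b_\nu^e$, for $\nu<\omega_1$, such that
\begin{enumerate}
\item $q_\nu$ forces that $b_\nu^e$ is a block of $\dot\tau^e$, and decides descriptions of the entries of $\dot\tau^e$ at the indices in $b_\nu^e$;
\item the sets $b_\nu=\bigcup_eb_\nu^e$ are pairwise disjoint, and so are the finite sets $\Gamma_\nu\subseteq C$ of ordinals occurring in these descriptions.
\end{enumerate}
Indeed, at step $\nu$ of a recursion, (2) excludes only countably many indices in the extension, and Lemma \ref{blocks} applies. Call such a sequence a \emph{sample} below $p$.
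\end{note}

\begin{lemma}\label{unfold}
Work in $V_i$, and let $i\le j\le\Lambda$. Suppose that $p\in\PP_j/G_i$ forces that $\dot\cT$ is a finite set of tests. There is a finite set $\cT^*$ of tests in $V_i$ such that for every finite $w$ passing $\cT^*$, some extension of $p$ forces that $w$ passes $\dot\cT$.
\end{lemma}

\begin{proof}
Strengthen $p$ to force $\dot\cT=\{\dot\tau^e:e<c\}$, with lengths $k_e$, and take a sample below $p$. Arrange that $\Gamma_\nu\setminus i\subseteq\operatorname{dom}(q_\nu)$. By the $\Delta$-system lemma, assume that the stems of the $q_\nu$ agree on common coordinates $\ge i$. For $\gamma\in\Gamma_\nu\setminus i$, let $s_\gamma$ be the stem of $q_\nu(\gamma)$.

In each description decided by $q_\nu$, replace $O_\gamma$ by the finite set $O(s_\gamma)$ whenever $\gamma\ge i$. This turns an entry $\dot J$ into a set $J^*$ which is basic in $V_i$, and $q_\nu$ forces
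\begin{equation}\label{approx}
J^*\subseteq\dot J\subseteq J^*\cup\bigcup_{\gamma\in\Gamma(\dot J)\setminus i}\bigl(O_\gamma\setminus O(s_\gamma)\bigr).
\end{equation}
Let $\tau^{*e}$ be the array with domain $\bigcup_\nu b_\nu^e$ and these entries. Each $b_\nu^e$ is a block of $\tau^{*e}$, so $\tau^{*e}$ is a test. Put $\cT^*=\{\tau^{*e}:e<c\}$.

Suppose that $w$ passes $\cT^*$, and let $\eta<\omega_1$. For each $e$ choose $k_e+1$ blocks of $\tau^{*e}[w]$ above $\eta$, in such a way that no $b_\nu$ meets two of the chosen blocks. Let $N$ be the finite set of $\nu$ for which $b_\nu$ meets a chosen block. Take a common extension of the $q_\nu$, $\nu\in N$, which leaves the stems at coordinates $\ge i$ unchanged. For all $\beta<\gamma$ in $\bigcup_{\nu\in N}\Gamma_\nu\setminus i$, intersect its promise at $\gamma$ with $\Av(O_\beta,|s_\gamma|)$. The resulting condition $r_\eta$ forces the sets $O_\gamma\setminus O(s_\gamma)$, for these $\gamma$, to be pairwise disjoint.

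Distinct chosen blocks involve disjoint sets of ordinals $\gamma$. So, below $r_\eta$, a tuple of $k_e$ nodes meets the error terms in \eqref{approx} for at most $k_e$ of the blocks chosen for $e$. In a remaining block, an index which accepts the tuple in $\tau^{*e}$ also accepts it in $\dot\tau^e$. Thus $r_\eta$ forces that each $\dot\tau^e[w]$ has a block above $\eta$.

By ccc, some extension of $p$ forces that $r_\eta$ is in the generic filter for uncountably many $\eta$. By Lemma \ref{blocks}, it forces that $w$ passes $\dot\cT$.
\end{proof}

\begin{lemma}\label{point}
For every finite set $\cT$ of tests in $V_j$, where $\delta\le j\le\Lambda$, there are infinitely many $n$ such that $\{n\}$ passes $\cT$.
\end{lemma}

\begin{proof}
By Lemma \ref{unfold} and density, it suffices to treat $j=\delta$. For this it is enough to show that, for a single test $\tau\in V_\delta$, the set $Y=\{n:\{n\}\text{ passes }\tau\}$ almost contains some $W_\eta$. Suppose not, so that $Y\cap W_\eta$ is finite for some $\eta$.

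For $n\notin Y$, choose a tuple $\seq{f_l(n):l<k}$ accepted by only countably many indices of $\tau[\{n\}]$. Let $R$ be the countable set of all these indices, for all $n\notin Y$. Define $f_l$ arbitrarily on $Y$. Increase $\eta$ so that each $f_l$ either is almost constant on $W_\eta$, with value $\sigma_l$, or is finite-to-one on $W_\eta$ with range in $\cI_\delta$. In the second case let $\sigma_l$ be arbitrary. The ranges arising in the second case are covered by finitely many branches together with $\bigcup_{\gamma\in\Gamma}O_\gamma$, for a finite $\Gamma$.

Choose $\xi>\eta$ outside $R$ which accepts $\vec\sigma$ and has $\Gamma(J_\xi^l)\cap\Gamma=\emptyset$ for all $l$. Each $J_\xi^l$ is almost disjoint from every branch and from $\bigcup_{\gamma\in\Gamma}O_\gamma$. So in both cases $f_l(n)\notin J_\xi^l$ for almost all $n\in W_\eta$. For a large $n\in X_\xi$ it follows that $n\notin Y$ and $\xi$ accepts $\seq{f_l(n):l<k}$. This puts $\xi$ in $R$, a contradiction.
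\end{proof}

\begin{lemma}\label{reflect}
Let $j>\delta$ be a limit ordinal and $\cT$ a finite set of tests in $V_j$. There are $i<j$ and a finite set $\cT^*$ of tests in $V_i$ such that every set passing $\cT^*$ passes $\cT$.
\end{lemma}

\begin{proof}
Suppose $\cf(j)>\omega$. The set $P$ of finite sets passing $\cT$ is a real, so it lies in some $V_i$ with $\delta\le i<j$. Apply Lemma \ref{unfold} to a condition of $\PP_j/G_i$ which forces that $P$ is the set of finite sets passing $\dot\cT$. Every finite set passing the resulting $\cT^*$ is in $P$.

Suppose $\cf(j)=\omega$, and fix a name for $\tau\in\cT$. Let $S_i$ be the set of $\xi$ for which some condition in $G_i$ forces $\xi$ into the domain of $\dot\tau$ and decides descriptions of its entries using only ordinals below $i$. Then $\tau\res S_i$ is an array in $V_i$, and the sets $S_i$ increase to the domain of $\tau$. By Lemma \ref{blocks}, some $\tau\res S_i$ with $i<j$ is a test. Use these restrictions, for $\tau\in\cT$.
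\end{proof}

The last lemma of the section is the one which protects the off-branch family.

\begin{lemma}\label{avoid}
In $V_i$, let $\tau$ be a test with domain $S$, let $\seq{I_\xi:\xi\in S}$ be a sequence in $\cI_i$, and let $n\ge1$. There are $I\in\cI_i$ and a finite set $\cT$ of tests in $V_i$ with the following property. If $Y$ passes $\cT$, and $a\subseteq T\setminus I$ has at most $n$ elements, then $Y$ passes $\tau\res\{\xi:a\cap I_\xi=\emptyset\}$.
\end{lemma}

\begin{proof}
Take pairwise disjoint blocks $b_\nu$, $\nu<\omega_1$, of $\tau$. By the $\Delta$-system lemma, assume that
\[
\bigcup_{\xi\in b_\nu}I_\xi\subseteq I^*\cup K_\nu\cup\bigcup_{x\in F_\nu}B_x,\qquad K_\nu=\bigcup_{\gamma\in\Gamma_\nu}O_\gamma ,
\]
where $I^*\in\cI_i$ is fixed, the finite sets $\Gamma_\nu\subseteq C\cap i$ are pairwise disjoint, and so are the finite sets $F_\nu\subseteq{}^\omega2$. Put $F_\nu\res h=\{x\res h:x\in F_\nu\}$. Write $\nu\sim_h\nu'$ if $F_\nu\res h=F_{\nu'}\res h$ and $K_\nu,K_{\nu'}$ have the same nodes of length at most $h$. After discarding countably many $\nu$, every class of every $\sim_h$ is uncountable.

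Choose distinct $\nu_0,\dots,\nu_n$, and $h$ such that the sets $F_{\nu_c}\res h$ are pairwise disjoint. Let $N_c$ be the $\sim_h$-class of $\nu_c$. Pick $n+1$ elements of each $N_c$. Choose $h'\ge h$ so that, for each $c$, the sets $K'_\nu=K_\nu\setminus{}^{<h'}2$ for the picked elements are pairwise disjoint. Any $n$ nodes then avoid $K'_\nu$ for one of the picked $\nu\in N_c$. Considering $\sim_{h''}$ for large $h''$ shows that they avoid $K'_\nu$ for uncountably many $\nu\in N_c$.

Define $\tau_c$ by restricting $\tau$ to $\bigcup_{\nu\in N_c}b_\nu$ and appending $n$ further entries, all equal to $K'_\nu$ at indices in $b_\nu$. By the previous paragraph $\tau_c$ is a test. Put $\cT=\{\tau_c:c\le n\}$ and $I=I^*\cup{}^{<h'}2$.

Let $Y$ and $a$ be as in the statement. For some $c\le n$, no node of $a$ extends a member of $F_{\nu_c}\res h$. Since these nodes have length at least $h$, the set $a$ misses $B_x$ for all $x\in F_\nu$ and $\nu\in N_c$. Let $\vec a$ be an $n$-tuple whose range includes $a$. For each finite $w\subseteq Y$ and each tuple $\vec\sigma$ of the length of $\tau$, uncountably many indices of $\tau_c[w]$ accept $\vec\sigma^\frown\vec a$. Each such $\xi$ accepts $\vec\sigma$ in $\tau[w]$ and satisfies $a\cap I_\xi=\emptyset$.
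\end{proof}

\section{Inserting a Real}

\begin{theorem}\label{insert}
Let $\delta<z<\Lambda$ with $z\notin L$. There are an extension $\bP'$ of $\bP$ with $L'=L\cup\{z\}$ and an infinite $Z\subseteq\omega$ in $V'_{z+1}$ such that the following holds for $z<i\le\Lambda$.
\begin{itemize}
\item[$(*)_i$] For every sequence $\seq{\cT_m:m<\omega}\in V_i$ of finite sets of tests, there are infinitely many $m$ such that $Z\setminus m$ passes $\cT_m$.
\end{itemize}
\end{theorem}

The tests in $(*)_i$ come from the old model $V_i$. The system $\bP'$ is built by recursion on $i$, together with the proof of $(*)_i$. Below $z$ it agrees with $\bP$. At $z$, use the finite intersections of the promises
\[
\{s\in{}^{<\omega}\omega:s\text{ is increasing and }\ran(s)\setminus m\text{ passes }\tau\},
\]
for tests $\tau\in V_z$ and $m<\omega$. Let $Z$ be the range of the generic sequence.

Suppose that a condition has stem $s$ and involves the pairs $(\tau^e,m_e)$. By Lemma \ref{point}, applied to the tests $\tau^e[\ran(s)\setminus m_e]$, the stem can be lengthened. So $Z$ is infinite. Given $\seq{\cT_m:m<\omega}\in V_z=V_{z+1}$ and any $m$ above $\ran(s)$, the promises for the pairs $(\tau,m)$ with $\tau\in\cT_m$ can be added to the condition. So $(*)_{z+1}$ holds.

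Now suppose that $i>z$ is in $L$, that $\PP'_i$ has been defined, and that $(*)_i$ holds. Let $\tau\in V_i$ be a test, and let $\vec H=\seq{H_\xi}\in V_i$ assign a member of $\cH_i$ to each of its indices. For $m<\omega$ define, in $V'_i$,
\[
\tau_{\vec H,s}=\tau\res\{\xi:s\in H_\xi\},\qquad
H(\tau,\vec H,m)=\{s:Z\setminus m\text{ passes }\tau_{\vec H,s}\}.
\]
Obtain $\cH'_i$ by adjoining all these promises to $\cH_i$, together with the branch promises of $V_i'$ if $i\in C$.

The first three lemmas below concern this step. In the first two, tests are prepared in $V_i$ for every possible value of $Z\cap m$, and then $(*)_i$ selects $m$.

\begin{sublemma}\label{dense}
In $V_i$, let $\seq{D_m:m<\omega}$ be a sequence of $\cH_i$-dense sets, and let $\seq{\cT_{m,t}:m<\omega,\ t\in D_m}$ be a family of finite sets of tests. For each $(s,H')\in\QQ(\cH'_i)$ there are infinitely many $m$ for which some $t\in D_m\cap H'$ extends $s$ and $Z\setminus m$ passes $\cT_{m,t}$. In particular, $\cH_i\preceq_{V_i}\cH_i'$.
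\end{sublemma}

\begin{proof}
Write $H'$ as the intersection of some $H\in\cH_i$, of $r$ branch promises, and of promises $H(\tau^e,\vec H^e,m_e)$ for $e<c$. Here $r=0$ if $i\notin C$. Abbreviate $\tau^e_{\vec H^e,t}$ to $\tau^e_t$.

Work in $V_i$. Let $m$ be at least as large as every $m_e$. Call $w\subseteq m$ \emph{possible} if $\tau^e_s[w\setminus m_e]$ is a test for every $e$. For such a $w$ and each $e$, choose pairwise disjoint blocks $b^e_\nu$, $\nu<\omega_1$, of this test. The promise
\[
K_\nu=H\cap\bigcap_{e<c}\ \bigcap_{\xi\in b_\nu^e}H^e_\xi
\]
is in $\cH_i$ and contains $s$. If $i\in C$, let $E_\nu\subseteq D_m\cap K_\nu$ be given by Lemma \ref{compact} for $(s,K_\nu)$ and $r$. Otherwise let $E_\nu$ consist of one extension of $s$ in $D_m\cap K_\nu$.

Uncountably many $E_\nu$ equal one set $E(m,w)$. For $t\in E(m,w)$, the array $\tau^e_t[w\setminus m_e]$ has uncountably many disjoint blocks, so it is a test. Let $\cT_m$ consist of all these tests and all members of $\cT_{m,t}$, for possible $w\subseteq m$ and $t\in E(m,w)$. This is a finite set. For smaller $m$ put $\cT_m=\emptyset$.

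By $(*)_i$, there are arbitrarily large $m$ such that $Z\setminus m$ passes $\cT_m$. Since $s\in H'$, the set $w=Z\cap m$ is possible. Choose $t\in E(m,w)$ lying in the $r$ branch promises. By \eqref{shift}, the set $Z\setminus m_e=(w\setminus m_e)\cup(Z\setminus m)$ passes $\tau^e_t$ for each $e$. Thus $t\in D_m\cap H'$, and $Z\setminus m$ passes $\cT_{m,t}$.
\end{proof}

\begin{sublemma}\label{adm}
If $i\in C$, every member of $\cH_i'$ is admissible for $\cI'_i$.
\end{sublemma}

\begin{proof}
It suffices to treat $H(\tau,\vec H,m_0)$. Each of its stems lies in some $H_\xi$, so it is contained in $\Av(\emptyset,0)$. Let $s$ belong to it, and let $n\ge1$. In $V_i$, for each $\xi$ with $s\in H_\xi$, choose $I_\xi\in\cI_i$ witnessing admissibility of $H_\xi$ for $s$ and $n$.

Whenever $m\ge m_0$, $w\subseteq m$, and $\tau_{\vec H,s}[w\setminus m_0]$ is a test, apply Lemma \ref{avoid} to this test and the sets $I_\xi$. This gives $I(m,w)$ and $\cT(m,w)$. By $(*)_i$, there is $m\ge m_0$ such that $Z\setminus m$ passes $\bigcup_w\cT(m,w)$. The set $w=Z\cap m$ is among those considered. Put $I=I(m,w)$.

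Let $a\subseteq T\setminus I$ have at most $n$ elements. By Lemma \ref{avoid} and \eqref{shift}, $Z\setminus m_0$ passes $\tau_{\vec H,s}\res\{\xi:a\cap I_\xi=\emptyset\}$. Every index of this array satisfies $s^\frown\seq a\in H_\xi$. Hence $s^\frown\seq a\in H(\tau,\vec H,m_0)$.
\end{proof}

\begin{sublemma}\label{step}
Let $\dot\cT\in V_i$ be a $\QQ(\cH_i)$-name for a finite set of tests. In $V_i$ one can choose an $\cH_i$-dense set $D$ and finite sets of tests $\cT_t$, for $t\in D$, so that the following holds for every generic $G_i'\supseteq G_i$. If $t\in D$ and $Z\setminus m$ passes $\cT_t$, then some condition in $\QQ(\cH_i')$ with stem $t$ forces that $Z\setminus m$ passes $\dot\cT$.
\end{sublemma}

\begin{proof}
Given $(s,H)\in\QQ(\cH_i)$, it suffices to find in $V_i$ a stem $t\in H$ extending $s$ and a suitable $\cT_t$. Strengthen $(s,H)$ to force $\dot\cT=\{\dot\tau^e:e<c\}$ and to decide the lengths. Take a sample below it. After thinning out, its conditions have the form $(t,K_\nu)$ for one stem $t$, and $i\notin\Gamma_\nu$ for all $\nu$. So the decided entries are basic in $V_i$.

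Let $\tau^e$ be the array with domain $\bigcup_\nu b_\nu^e$ and these entries. It is a test. Put $\cT_t=\{\tau^e:e<c\}$, and put $H_\xi=K_\nu$ for $\xi\in b_\nu$. If $Z\setminus m$ passes $\cT_t$, then
\[
q=\Bigl(t,\ H\cap\bigcap_{e<c}H(\tau^e,\vec H,m)\Bigr)
\]
is a condition.

Let $(u,H')\le q$. Fix $e<c$, a finite $w\subseteq Z\setminus m$, a tuple $\vec\sigma$, and $\eta<\omega_1$. Since $u\in H(\tau^e,\vec H,m)$, there is $\xi>\eta$ which accepts $\vec\sigma$ in $\tau^e[w]$ and has $u\in H_\xi$. The condition $(u,H'\cap H_\xi)$ extends both $(u,H')$ and $(t,H_\xi)$. So it forces that $\xi$ accepts $\vec\sigma$ in $\dot\tau^e[w]$. By density, $q$ forces that every such $\dot\tau^e[w]$ is a test.
\end{proof}

The last lemma carries this reduction across an interval of the iteration.

\begin{sublemma}\label{interval}
Let $z<i\le j\le\Lambda$. Suppose that $\PP'_j$ has been constructed and that $(*)_l$ holds for $z<l<j$. In $V_i$, let $p\in\PP_j/G_i$ force that $\dot\cT$ is a finite set of tests. Then there is a finite set $\cT^*$ of tests in $V_i$ such that the following holds for every generic $G'_i\supseteq G_i$. If $Z\setminus m$ passes $\cT^*$, then some $p'\le p$ in $\PP'_j/G'_i$ forces that $Z\setminus m$ passes $\dot\cT$.
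\end{sublemma}

\begin{proof}
Use induction on $j$. The case $j=i$ and the steps with trivial iterands are immediate.

Let $j=l+1$ with $i\le l\in L$, and assume $p(l)=(s,\dot H)$. By Lemma \ref{step} in $V_l$, there are $p_1\le p\res l$ in $\PP_l/G_i$, a stem $t\supseteq s$, and a name $\dot\cT_1$ such that $p_1$ forces $t\in\dot D\cap\dot H$ and $\dot\cT_1=\dot\cT_t$. Obtain $\cT^*$ by applying the induction hypothesis to $p_1$ and $\dot\cT_1$. If $Z\setminus m$ passes $\cT^*$, some $p_1'\le p_1$ in $\PP'_l/G_i'$ forces that it passes $\dot\cT_1$. Append to $p'_1$ the condition with stem $t$ given by Lemma \ref{step}, with its promise intersected with $\dot H$.

Let $j>i$ be a limit. By Lemma \ref{reflect}, there are $p_1\le p$, an ordinal $l$ with $i\le l<j$, and a $\PP_l/G_i$-name $\dot\cT_1$ for a finite set of tests, such that $p_1$ forces that every finite set passing $\dot\cT_1$ passes $\dot\cT$. Increase $l$ so that $p_1\in\PP_l$, and apply the induction hypothesis to $p_1$ and $\dot\cT_1$.
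\end{proof}

\begin{proof}[Proof of Theorem \ref{insert}]
Lemmas \ref{dense} and \ref{adm} show that the recursion produces a system extending $\bP$, provided that $(*)$ is maintained. At a coordinate $i>z$ outside $L$ there is nothing to prove.

Let $i\in L$, and let $\seq{\dot\cT_m:m<\omega}\in V_i$ name a sequence as in $(*)_{i+1}$. Apply Lemma \ref{step} to each $\dot\cT_m$, obtaining $D_m$ and $\cT_{m,t}$. Given $(s,H')\in\QQ(\cH_i')$, Lemma \ref{dense} supplies arbitrarily large $m$ and $t\in D_m$ such that $(t,H')\le(s,H')$ and $Z\setminus m$ passes $\cT_{m,t}$. Some condition with stem $t$ forces that $Z\setminus m$ passes $\dot\cT_m$, and it is compatible with $(t,H')$. This proves $(*)_{i+1}$.

Let $j>z$ be a limit, let $\seq{\dot\cT_m:m<\omega}$ be a $\PP_j$-name for a sequence as in $(*)_j$, and let $q\in\PP_j'$. Choose $i$ with $z<i<j$ and $q\in\PP'_i$, and a generic $G_i'$ containing $q$. Apply Lemma \ref{interval} to each $\dot\cT_m$ and the trivial condition. Its conclusion is expressible in $V_i$ through the forcing relation of $\PP_i'/G_i$, so the sequence $\seq{\cT_m^*:m<\omega}$ can be chosen in $V_i$. By $(*)_i$, $Z\setminus m$ passes $\cT^*_m$ for infinitely many $m$. For each such $m$, some extension of $q$ forces that $Z\setminus m$ passes $\dot\cT_m$. This proves $(*)_j$.
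\end{proof}

\begin{corollary}\label{kill}
Let $\bP^0$ be a system with $|L^0|<\lambda$, and let $\cA\in V^0_\Lambda$ be an almost disjoint family of infinite narrow sets. There is an extension $\bP'$ with $|L'\setminus L^0|\le\omega_1$ which adds an infinite subset of $\omega$ almost disjoint from every member of $\cA$, and a function not dominated by any function in $V_\Lambda^0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{tower} and then Theorem \ref{insert}. For $A\in\cA$, there is $n$ such that $S=\{\xi:X_\xi\cap A\subseteq n\}$ is uncountable. So $S$ is a test of length $0$, and some $Z\setminus m$ passes it. Then $Z\setminus m\subseteq\bigcup_{\xi\in S}X_\xi$, so $Z\cap A$ is finite.

For $g\in{}^\omega\omega\cap V^0_\Lambda$, apply $(*)_\Lambda$ to the tests $\{\xi:\min X_\xi>g(m)\}$. It follows that $\min(Z\setminus m)>g(m)$ for infinitely many $m$.
\end{proof}

\section{The Model --- $Con(\fo<\fob)$}

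\begin{theorem}\label{main}
Let $\kappa$ and $\lambda$ be regular cardinals with $\omega_2\le\kappa<\lambda=\lambda^{<\lambda}$. There is a ccc forcing extension in which
\[
\mathfrak p=\mathfrak b=\fa=\nonM=\fo=\kappa<\mathfrak d=\fas=\fob=2^\omega=\lambda .
\]
\end{theorem}

\begin{proof}
Promises are reals, the iterations are ccc, and $\lambda^\omega=\lambda$. By induction on $i$, it follows that in every system each $\PP_i$ has a dense subset of size at most $\lambda$. So every system forces $2^\omega\le\lambda$. Up to equivalence, it has at most $\lambda$ names for sequences of fewer than $\lambda$ reals.

Build an increasing sequence of systems $\seq{\bP^\zeta:\zeta\le\lambda}$. Start with $L^0=C$ and the smallest promise families allowed, and take limits at limit steps. At each successor step perform one of the following tasks, for a name from a system already constructed.
\begin{enumerate}
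\item Given an almost disjoint family of fewer than $\lambda$ infinite narrow sets, apply Corollary \ref{kill}.
\item Given a filter base of fewer than $\kappa$ infinite subsets of $\omega$, add a pseudo-intersection by Lemma \ref{extend}(1). Since $\cf(\Lambda)=\kappa$, the filter base has a $\PP_i$-name for some $i<\Lambda$, and any unused coordinate above $i$ will do.
\end{enumerate}
Each task uses at most $\omega_1$ new coordinates, so $|L^\zeta|<\lambda$ for $\zeta<\lambda$. Standard bookkeeping ensures that every such name from every $\bP^\zeta$, $\zeta<\lambda$, is treated at cofinally many steps.

Force with $\PP^\lambda_\Lambda$. By Lemma \ref{extend}(2), every family of fewer than $\lambda$ reals lies in some $V^\zeta_\Lambda$ with $\zeta<\lambda$. The tasks of the first kind give $\mathfrak d\ge\lambda$ and, by Note \ref{narrow}, $\fas\ge\lambda$. The tasks of the second kind give $\mathfrak p\ge\kappa$. Since $\bP^\lambda$ is a system, Theorem \ref{small} gives $\fo\le\kappa$. Therefore
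\[
\kappa\le\mathfrak p\le\mathfrak b\le\fa\le\fo\le\kappa,\qquad\lambda\le\fas\le\fob\le2^\omega\le\lambda .
\]
Finally $\mathfrak b\le\nonM\le\fo$, the second inequality being Brendle's.
\end{proof}

In particular, $\fo=\omega_2<\fob=2^\omega=\omega_3$ is consistent relative to $ZFC$. By Corollary \ref{omega1}, these are the least possible values.

\begin{corollary}[$GCH$]
Let $\kappa$ and $\lambda$ be uncountable regular cardinals. There is a ccc extension with $\fo=\kappa$ and $\fob=\lambda$ if and only if $\kappa=\lambda$ or $\omega_2\le\kappa<\lambda$.
\end{corollary}

\begin{proof}
Necessity follows from Fact \ref{facts} and Corollary \ref{omega1}. If $\kappa=\lambda$, adding $\kappa$ Cohen reals gives $\fo=2^\omega=\kappa$ \cite[Section 5]{Le}. The other case is Theorem \ref{main}.
\end{proof}

\section{Open Questions}

Property $(*)$ makes each inserted real unbounded over the preceding model, so the method necessarily makes $\mathfrak d$ large.

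\begin{question}
$Con(\mathfrak d\le\fo<\fob)$?
\end{question}

The towers of Section 4 consist of unsplit reals, so the construction also makes the splitting number greater than $\omega_1$.

\begin{question}
Does $\mathfrak s=\omega_1$ imply $\fo=\fob$?
\end{question}

\end{document}
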